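\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb{Z}}
\def\D{\mathscr{D}}
\def\T{\mathcal{T}}
\def\x{{\tt x}}
\def\bt{\mathbf{t}}
\def\LT{L^{\mathsf T}}
\def\eps{\epsilon}
\def\trop{\operatorname{trop}}
\newcommand\defn[1]{{\bf #1}}

\title{The first shape of a rigged configuration via tropical matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lam, Pylyavskyy and Sakamoto expressed the first shape of the rigged configuration of a tensor product of one-row crystals through tropicalized cylindric loop Schur functions. We give a short proof of their theorem that starts from the algorithm defining the rigged configuration and quotes no other result. One commutation relation between tropical matrices computes the effect of adding a tensor factor, and an uncrossing argument finishes the proof. Energy functions, $R$-matrices and cell transfer are not needed.
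\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kerov, Kirillov and Reshetikhin \cite{KKR,KR} found rigged configurations while studying the Bethe ansatz. Their algorithm, extended in \cite{KSS}, assigns a rigged configuration $\Phi(p)$ to each element $p$ of a tensor product $B^{1,s_1}\otimes\cdots\otimes B^{1,s_m}$ of one-row crystals of type $\hat{\mathfrak{sl}}_n$. It consists of partitions $\nu^{(0)},\ldots,\nu^{(n-1)}$ together with integer labels. When $p$ is viewed as a state of a box-ball system, the parts of $\nu^{(1)}$ are the lengths of its solitons \cite{KOSTY}.

The algorithm is recursive, and it does not show how these partitions depend on $p$. Lam, Pylyavskyy and Sakamoto \cite{LPS} conjectured a closed formula for all of them. Their main theorem, \cite[Theorem 6.1]{LPS}, is the case of the first shape:
\[
\nu^{(1)}_r=\trop s^{(0)}_{\D_1(\lambda(1,r-1))}-\trop s^{(0)}_{\D_1(\lambda(1,r))},
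\]
where the right side involves cylindric loop Schur functions (see Section \ref{sec:schur}).

The proof in \cite{LPS} has three main ingredients. Sakamoto's theorem \cite{S}, which rests on the invariance of $\Phi$ under the combinatorial $R$-matrix \cite{KSS}, identifies the number of boxes in the first $\ell$ columns of $\nu^{(1)}$ with an energy of the box-ball system. A formula of Lam and Pylyavskyy \cite{LP} for the birational $R$-matrix writes this energy as a tropical polynomial in $\ell$. Finally, an injection modeled on cell transfer \cite{LP0} shows that the coefficients of this polynomial form a convex sequence.

Here we prove the theorem, for all $n$ and all $s_1,\ldots,s_m$, without these ingredients. We attach to $\Phi(p)$ a list of $n$ shortest-path lengths, the first of which counts the boxes in the first $\ell$ columns of $\nu^{(1)}$. Adding a tensor factor acts on this list by a tropical linear map (Proposition \ref{prop:rec}). The reason is an elementary identity $LS'D=DSL$ between tropical matrices (Lemma \ref{lem:exchange}). Iterating the linear map produces the cylindric tableaux, and convexity follows by taking the termwise maximum and minimum of two sequences. The conjecture for the other shapes is not treated.

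Several ideas come from earlier work. The unrolling of the cylinder in Lemma \ref{lem:unroll} and the recovery of a partition from a convex sequence in Section \ref{sec:proof} are those of \cite{LPS}; we include their short proofs. The maximum and minimum argument is standard, and it also underlies \cite{LP0}. Our shortest-path lengths resemble the tau functions of Kuniba, Sakamoto and Yamada \cite{KSY}, restricted to one string from each partition. Their recursion has the form of the piecewise-linear rule for the carrier of a box-ball system \cite{HHIKTT}. Moving one matrix through a product by a local relation is the usual way of applying a Yang--Baxter equation \cite{Bax}.

Among related results, Mucciconi, Sasada, Sasamoto and Suda \cite{MSSS} compare $\Phi$ with a carrier process for $n=2$ and boxes of capacity one. Greene-type formulas for soliton lengths appear in \cite{LLPS} for multicolor systems with boxes of capacity one, and in \cite{IMS,IMSS} for skew RSK dynamics. Scrimshaw \cite{Scr} has conjectured a companion formula for the riggings.

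Section \ref{sec:rc} recalls the algorithm $\Phi$ and describes the total effect of one tensor factor. Section \ref{sec:schur} defines the cylindric loop Schur functions that we need. The theorem is stated and proved in Section \ref{sec:first}.

\section{Rigged configurations}\label{sec:rc}

\subsection{Strings and coriggings}
Fix $n\ge2$ and write $z_+=\max(z,0)$. The elements of $B^{1,s}$, called \defn{rows}, are the weakly increasing words of length $s$ in the letters $1,\ldots,n$. A \defn{path} is a sequence of rows $p=b_1\otimes\cdots\otimes b_m$. For a row $b$ and $c\in\Z$, let $b(c)$ be the number of letters of $b$ congruent to $c$ modulo $n$. For a partition $\mu$, let $Q_i(\mu)=\sum_h\min(i,\mu_h)$.

The rigged configuration $\Phi(p)$ consists of partitions $\nu^{(0)},\ldots,\nu^{(n-1)}$ and an integer, the \defn{rigging}, for each part of $\nu^{(1)},\ldots,\nu^{(n-1)}$. We put $\nu^{(n)}=\emptyset$. For $1\le a<n$, a part of $\nu^{(a)}$ with its rigging is a \defn{string} of \defn{level} $a$. Each of these levels also has an unlimited supply of empty strings with rigging $0$. A string $\sigma$ of level $a$, length $|\sigma|=i$ and rigging $J$ has \defn{corigging}
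\begin{equation}\label{eq:corig}
\rho(\sigma)=Q_i(\nu^{(a-1)})-2Q_i(\nu^{(a)})+Q_i(\nu^{(a+1)})-J.
\end{equation}
It is \defn{singular} if $\rho(\sigma)=0$. Empty strings are always singular.

\subsection{The algorithm}
We use the conventions of \cite[Section 3.3]{LPS}. For the empty path all partitions are empty. If $b$ is a row with letters $c_1\ge\cdots\ge c_k$, then $\Phi(p\otimes b)$ is obtained from $\Phi(p)$ in $k$ steps. Step $j$ is the following.
\begin{enumerate}
\item For $a=c_j-1,c_j-2,\ldots,1$ in turn, select a longest singular string of level $a$ among those no longer than the string selected at level $a+1$. For $a=c_j-1$ there is no bound on the length.
\item Add one box to each selected string, and one box to a part of $\nu^{(0)}$ of length $j-1$.
\item Reset the riggings of the selected strings to make them singular. Keep all other riggings.
\end{enumerate}

\begin{example}\label{ex:run}
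Let $n=3$. Listing the nonempty strings as pairs (length, corigging), we find
\[
\begin{array}{l|l|l}
\text{path}&\text{level }1&\text{level }2\\ \hline
23&(2,0)&(1,0)\\
23\otimes13&(2,1),\ (1,0)&(2,0)\\
23\otimes13\otimes122&(3,1),\ (2,1)&(2,1)
\end{array}
\]
\end{example}

\subsection{Adding a whole row}
A \defn{strip} is a finite nonempty set of triples $(\alpha,\beta,\eps)$ of nonnegative integers with $\alpha\le\beta$, such that the intervals $(\alpha,\beta]$ are pairwise disjoint and $\eps=0$ whenever $\alpha<\beta$. The integers in these intervals are the \defn{columns} of the strip.

For $0\le a\le n$, let $q_a(i)$ be the amount by which $Q_i(\nu^{(a)})$ grows from $\Phi(p)$ to $\Phi(p\otimes b)$. Thus $q_0(i)=\min(i,k)$ and $q_n(i)=0$.

\begin{lemma}\label{lem:row}
Let a string of level $a$ have length $\alpha$ and corigging $\rho$ in $\Phi(p)$, and length $\beta$ and corigging $\rho'$ in $\Phi(p\otimes b)$. There is an integer $\eps$ such that
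\begin{equation}\label{eq:row}
\rho=\eps+q_a(\alpha)-q_{a+1}(\alpha),\qquad
\rho'=\eps+q_{a-1}(\beta)-q_a(\beta).
\end{equation}
The triples $(\alpha,\beta,\eps)$ of level $a$ form a strip that contains $(0,0,0)$ and has $q_a(i)$ columns $\le i$ for every $i$.
\end{lemma}

\begin{proof}
Let $z_a(j)$ be the column in which step $j$ adds a box to $\nu^{(a)}$, with $z_a(j)=\infty$ for $a\ge c_j$. By construction $z_a(j)\le z_{a+1}(j)$ for $a\ge1$. The strings selected at step $j$ are singular at the start of step $j+1$. By descending induction on $a$, the one of level $a<c_{j+1}$ also obeys the length bound of step $j+1$, so $z_a(j+1)>z_a(j)$. In particular $z_1(j)\ge j=z_0(j)$. It follows that no column of $\nu^{(a)}$ receives two boxes, that $q_{a+1}\le q_a$ for all $a\ge 0$, and that
\[
z_a(j)\le i\iff j\le q_a(i).
\]
By \eqref{eq:corig}, if a string of level $a$ and length $i$ is not selected at step $j$, then its corigging
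\begin{equation}\label{eq:updown}
\text{falls by $1$ if }q_{a+1}(i)<j\le q_a(i),\qquad
\text{rises by $1$ if }q_a(i)<j\le q_{a-1}(i),
\end{equation}
and is otherwise unchanged. In the first case $z_a(j)\le i<z_{a+1}(j)$. The string is then longer than the selected one and obeys the length bound, so it is not singular. By induction, starting from the empty path, coriggings are therefore never negative.

For a string that is never selected, let $\eps\ge0$ be its corigging after $q_a(\alpha)$ steps. Then \eqref{eq:row} follows from \eqref{eq:updown}. Any other string is first selected at step $q_a(\alpha)+1$ and last selected at step $q_a(\beta)$. It is singular just before the former and just after the latter, so \eqref{eq:updown} gives \eqref{eq:row} with $\eps=0$. The intervals $(\alpha,\beta]$ partition the set of columns that receive a box, and an unused empty string gives $(0,0,0)$.
\end{proof}

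\section{Cylindric loop Schur functions}\label{sec:schur}

We recall the definitions of \cite{LPS} in the case that concerns the first shape. Fix $m\ge1$. Let $\lambda(1,0)$ be the rectangle with $m$ rows of length $n-1$. To obtain $\lambda(1,r+1)$ from $\lambda(1,r)$, remove the largest ribbon that contains the whole bottom row and has at most $n$ boxes. The sequence is eventually empty.

Write $(i,j)$ for the box in row $i$ and column $j$, in English notation. Form a cylinder by identifying $(i,j)$ with $(i-1,j+n-1)$, and let $\D_1(\lambda)$ be the image of $\lambda=\lambda(1,r)$ in it. A \defn{cylindric tableau} $T$ fills $\D_1(\lambda)$ with numbers from $\{1,\ldots,m\}$, weakly increasing along the rows of the cylinder and strictly increasing down its columns. The \defn{cylindric loop Schur function} is
\[
s^{(0)}_{\D_1(\lambda)}=\sum_T\prod_{(i,j)\in\lambda}\x_{T(i,j)}^{(i-j)},
\]
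where upper indices are read modulo $n$. Its \defn{tropicalization} is
\[
\trop s^{(0)}_{\D_1(\lambda)}=\min_T\sum_{(i,j)\in\lambda}x_{T(i,j)}^{(i-j)},
\]
which is $0$ when $\lambda$ is empty. For a path $p=b_1\otimes\cdots\otimes b_m$ we evaluate it at
\begin{equation}\label{eq:coords}
x_j^{(c+j-1)}=b_{m+1-j}(c).
\end{equation}

\section{The formula for the first shape}\label{sec:first}

\subsection{The main theorem}

\begin{theorem}[Lam--Pylyavskyy--Sakamoto]\label{thm:main}
Let $p\in B^{1,s_1}\otimes\cdots\otimes B^{1,s_m}$, and let $\nu^{(1)}_1\ge\nu^{(1)}_2\ge\cdots$ be the parts of the first shape of $\Phi(p)$, padded with zeros. In the coordinates \eqref{eq:coords}, for every $r\ge1$,
\[
\nu^{(1)}_r=\trop s^{(0)}_{\D_1(\lambda(1,r-1))}-\trop s^{(0)}_{\D_1(\lambda(1,r))}.
\]
\end{theorem}

\begin{example}
For $p=23\otimes13\otimes122$ and $n=3$, the shapes $\lambda(1,r)$ are $(2,2,2)$, $(2,1)$ and $\emptyset$. The first has one cylindric tableau, of weight $5$. The second has seven, of weights $3,3,2,2,2,2,2$. The formula gives $\nu^{(1)}=(5-2,\,2-0)$, in agreement with Example \ref{ex:run}.
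\end{example}

\subsection{Unrolling the cylinder}
Let $\T$ be the set of integer sequences $\bt=(t_0,\ldots,t_m)$ with $0\le t_j-t_{j-1}<n$ for all $j$. For $\bt\in\T$ and $r\ge0$, put
\[
w(\bt)=\sum_{j=1}^m\ \sum_{c=t_j+2}^{t_{j-1}+n}b_{m+1-j}(c),\qquad
\theta_r=\min\{w(\bt)\mid \bt\in\T,\ t_0=0,\ t_m\le rn\}.
\]

\begin{lemma}\label{lem:unroll}
We have $\trop s^{(0)}_{\D_1(\lambda(1,r))}=\theta_r$.
\end{lemma}

\begin{proof}
Number the box $(i,j)$ by $h=(i-1)(n-1)+j$. This identifies the cylinder with $\Z$. The right neighbor of $h$ is $h+1$, its lower neighbor is $h+n-1$, and $i-j\equiv1-h\pmod n$. A bottom row of $e$ boxes and the last $n-e$ boxes of a full row above it form a ribbon of size $n$, while a single row is removed entirely. By induction, $\lambda(1,r)$ consists of the boxes $1,\ldots,N$, where $N=((n-1)m-rn)_+$. So a cylindric tableau is a word $\gamma_1\le\cdots\le\gamma_N$ in $1,\ldots,m$ with no value repeated $n$ times, and its weight is $\sum_h x_{\gamma_h}^{(1-h)}$.

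Words of this kind, of arbitrary length, correspond bijectively to the sequences $\bt\in\T$ with $t_0=0$: the value $j$ fills the positions
\[
(n-1)(j-1)-t_{j-1}<h\le(n-1)j-t_j.
\]
By \eqref{eq:coords}, $x_j^{(1-h)}=b_{m+1-j}(c)$ for $c=(n-1)j+2-h$, and this $c$ runs from $t_{j-1}+n$ down to $t_j+2$. Thus the word has weight $w(\bt)$ and length $(n-1)m-t_m$. Hence $\theta_r$ is the least weight of a word of length at least $N$. Deleting the last entry of a word cannot increase its weight, so the minimum is attained at length $N$.
\end{proof}

\subsection{A lemma for tropical matrices}
Our matrices are indexed by $\{0,1,\ldots,M\}$, have entries in $\Z_{\ge0}\cup\{\infty\}$, and are multiplied by the rule $(AB)(i,j)=\min_h(A(i,h)+B(h,j))$. A diagonal matrix has $\infty$ off the diagonal. Let $L(i,j)=(i-j)_+$, and let $\LT$ be its transpose.

Take a strip with all $\beta\le M$, and let $q(i)$ be the number of its columns $\le i$. Draw an arrow between $h-1$ and $h$, pointing left if $h$ is a column and right otherwise. The number of arrows that oppose a direct walk from $i$ to $j$ is
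\begin{equation}\label{eq:D}
D(i,j)=(i-j)_++q(j)-q(i).
\end{equation}
Define diagonal matrices $S$ and $S'$ by
\[
S(i,i)=\min\{\eps\mid\alpha=i\},\qquad S'(i,i)=\min\{\eps\mid\beta=i\},
\]
where the minima are over the triples of the strip and $\min\emptyset=\infty$. Let $S^*$ be $S$ with its $(M,M)$ entry replaced by $0$.

\begin{lemma}\label{lem:exchange}
For every strip, $LS'D=DSL$. If the strip contains $(0,0,0)$, then also $\LT S'D=DS^*\LT$.
\end{lemma}

\begin{proof}
The $(i,j)$ entries of $LS'D$ and $DSL$ are the minima over the strip of
\begin{equation}\label{eq:two}
L(i,\beta)+\eps+D(\beta,j)\qquad\text{and}\qquad D(i,\alpha)+\eps+L(\alpha,j).
\end{equation}
We compare both with what they become when the left arrows are contracted. Put $\pi(h)=h-q(h)$ and $E(h,h')=(\pi(h)-\pi(h'))_+$. Then $L(h,h')\ge E(h,h')$, with equality unless $(h',h]$ contains a column. Similarly $D(h,h')\ge E(h,h')$, with equality unless $(h,h']$ contains a column. Since $\pi$ is constant on $[\alpha,\beta]$, both expressions in \eqref{eq:two} are at least
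\begin{equation}\label{eq:middle}
E(i,\alpha)+\eps+E(\alpha,j)=E(i,j)+\eps+\operatorname{dist}(\pi(\alpha),I),
\end{equation}
where $I$ is the closed interval with endpoints $\pi(i)$ and $\pi(j)$.

Among the triples minimizing \eqref{eq:middle}, take one with $\alpha$ smallest. Suppose that a column $h$ satisfies $\min(i,j)<h\le\alpha$. The triple containing $h$ has a smaller first entry and has $\eps=0$. Its value of $\pi$ is $\pi(h)$, which lies between $\min I$ and $\pi(\alpha)$ and so is no farther from $I$ than $\pi(\alpha)$ is. This contradicts our choice. Hence there is no such column, and the second expression in \eqref{eq:two} equals \eqref{eq:middle} for the chosen triple. In the same way, for a minimizer with $\beta$ largest, no column satisfies $\beta<h\le\max(i,j)$, and the first expression equals \eqref{eq:middle}. So both entries equal the minimum of \eqref{eq:middle}.

The second identity is the mirror image of the first. List the triples with $\alpha<\beta$ from left to right as $(\alpha_e,\beta_e,0)$ for $1\le e\le g$, and put $\beta_0=0$ and $\alpha_{g+1}=M$. Form a new strip from the triples $(M-\alpha_{e+1},M-\beta_e,0)$ for $0\le e\le g$, together with $(M-h,M-h,\eps)$ for each triple $(h,h,\eps)$ of the given strip. Its arrows are the reflections of the given arrows under $i\mapsto M-i$. Its three matrices are the reflections of $D$, $S^*$ and $S'$; for the last we use $S'(0,0)=0$. The reflection of $L$ is $\LT$, so the first identity for the new strip is the claim.
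\end{proof}

\subsection{A tropical linear recursion}
Fix an integer $\ell\ge1$. For a path $p$ and $0\le t<n$, define
\begin{equation}\label{eq:F}
F_p(t)=Q_\ell(\nu^{(1)})+\min_{\sigma_1,\ldots,\sigma_t}\ \sum_{a=1}^t\Bigl((|\sigma_{a-1}|-|\sigma_a|)_++\rho(\sigma_a)\Bigr).
\end{equation}
Here $\sigma_a$ ranges over the strings of level $a$ in $\Phi(p)$, empty ones included, and $|\sigma_0|$ stands for $\ell$. In particular $F_p(0)=Q_\ell(\nu^{(1)})$. Extend $F_p$ to $\Z$ by $F_p(t+n)=F_p(t)+\ell$.

\begin{proposition}\label{prop:rec}
For every path $p$, row $b$ and integer $t$,
\begin{equation}\label{eq:rec}
F_{p\otimes b}(t)=\min_{t\le u<t+n}\Bigl(F_p(u)+\sum_{c=u+2}^{t+n}b(c)\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Both sides grow by $\ell$ when $t$ grows by $n$, so assume $0\le t<n$. Let $b$ have $k$ letters, and take $M$ larger than $\ell$, $k$ and all string lengths in $\Phi(p\otimes b)$. For $1\le a<n$, let $D_a,S_a,S'_a,S^*_a$ be the matrices of the strip of level $a$ in Lemma \ref{lem:row}. Define $D_0$ and $D_n$ by \eqref{eq:D} with $q=q_0$ and $q=q_n$. Let $y_a=q_a(M)$, the number of letters of $b$ greater than $a$, and let $Q'=F_{p\otimes b}(0)=F_p(0)+q_1(\ell)$.

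Put $X=S'_1D_1\cdots S'_tD_t$. For $0\le u<n$ we have
\begin{align}
W_u:=(D_1S_1\cdots D_uS_uD_{u+1})(\ell,M)&=F_p(u)+y_{u+1}-Q',\label{eq:old}\\
q_0(\ell)+(D_0X)(\ell,M)&=F_{p\otimes b}(t)+y_t-Q'.\label{eq:new}
\end{align}
Indeed, each matrix entry is a minimum over choices of one string per level, and we expand it by \eqref{eq:D}. In \eqref{eq:old} the string of level $a$ collects $q_a(\alpha)+\eps-q_{a+1}(\alpha)$, which is its old corigging by \eqref{eq:row}. In \eqref{eq:new} it collects $q_{a-1}(\beta)+\eps-q_a(\beta)$, its new corigging. What remains are the positive parts in \eqref{eq:F} and the boundary terms, which are $y_{u+1}-q_1(\ell)$ and $y_t-q_0(\ell)$ respectively.

Next, $q_0(\ell)+D_0(\ell,j)=(\ell-j)_++\min(k,j)=\min(k+L(\ell,j),\,\ell+\LT(\ell,j))$. So \eqref{eq:new} becomes
\begin{equation}\label{eq:split}
F_{p\otimes b}(t)+y_t-Q'=\min\bigl(k+(LX)(\ell,M),\ \ell+(\LT X)(\ell,M)\bigr).
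\end{equation}
Lemma \ref{lem:exchange} moves $L$ and $\LT$ through $X$:
\[
LX=D_1S_1\cdots D_tS_t\,L,\qquad \LT X=D_1S^*_1\cdots D_tS^*_t\,\LT.
\]
We claim that consequently
\begin{equation}\label{eq:ends}
(LX)(\ell,M)=\min_{t\le u<n}W_u,\qquad (\LT X)(\ell,M)=\min_{0\le u<t}W_u\quad(t\ge1).
\end{equation}

For the first equality, since $L(i,M)=0$, it suffices to check that for every $i$
\[
\min_{t\le u<n}(D_{t+1}S_{t+1}\cdots D_uS_uD_{u+1})(i,M)=0.
\]
Start at $i$ and follow the arrows of level $t+1$ as far as possible. We arrive at no cost either at $M$, where we stop, or at the left end of a nonempty interval $(\alpha,\beta]$. In the latter case $S_{t+1}(\alpha,\alpha)=0$, and we continue at the next level. At level $n$ every arrow points right, so we do reach $M$.

For the second equality, note that $(D_tS_t^*\LT)(i,M)=D_t(i,M)$, because $S^*_t(M,M)=0$ and $D_t(i,h)+M-h\ge D_t(i,M)$ for all $h$. Thus $(\LT X)(\ell,M)$ is the entry $(D_1S_1^*\cdots S^*_{t-1}D_t)(\ell,M)$, a minimum over index sequences $\ell=i_0,i_1,\ldots,i_t=M$. A sequence that first reaches $M$ at $i_{u+1}$ costs at least $W_u$. Conversely, a sequence attaining $W_u$ can stay at $M$ at no further cost. This proves \eqref{eq:ends}.

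When $t=0$, the two terms on the right of \eqref{eq:split} are $k$ and $M>k$, so the second can be dropped. In all cases \eqref{eq:old}, \eqref{eq:split} and \eqref{eq:ends} give
\[
F_{p\otimes b}(t)=\min\Bigl(\min_{t\le u<n}\bigl(F_p(u)+y_{u+1}+k-y_t\bigr),\ \min_{0\le u<t}\bigl(F_p(u+n)+y_{u+1}-y_t\bigr)\Bigr).
\]
This is \eqref{eq:rec}, with the terms $u<n$ and $u\ge n$ listed separately.
\end{proof}

\begin{example}
Take $\ell=2$ in Example \ref{ex:run}. By \eqref{eq:F}, the values of $F$ at $t=0,1,2$ are $3,4,4$ for $p=23\otimes13$ and $4,5,6$ for $p\otimes122$. For $t=2$, formula \eqref{eq:rec} reads $6=\min(4+3,\,5+2,\,6+0)$.
\end{example}

\begin{corollary}\label{cor:Q}
For every $\ell\ge1$ we have $Q_\ell(\nu^{(1)})=\min_{r\ge0}(r\ell+\theta_r)$.
\end{corollary}

\begin{proof}
The empty path has only empty strings, so $F_\emptyset(t)=\ell\lceil t/n\rceil$. Applying \eqref{eq:rec} to the rows $b_m,\ldots,b_1$ in turn, we find that $F_p(0)$ is the minimum of $w(\bt)+\ell\lceil t_m/n\rceil$ over all $\bt\in\T$ with $t_0=0$. Now $\lceil t_m/n\rceil$ is the least $r\ge0$ with $t_m\le rn$.
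\end{proof}

\subsection{Convexity via uncrossing}

\begin{lemma}\label{lem:convex}
For $r\ge1$ we have $2\theta_r\le\theta_{r-1}+\theta_{r+1}$.
\end{lemma}

\begin{proof}
The set $\T$ is closed under termwise minimum and maximum. Adding $\pm n$ to all terms preserves both $\T$ and $w$. Each inner sum in the definition of $w$ is a difference of two partial sums, so $w(\bt)=\sum_j f_j(t_j)$ for some functions $f_j$ of one variable.

Let $\bt$ attain $\theta_{r-1}$ and let $\bt'$ attain $\theta_{r+1}$. The sequences $\min(\bt+n,\bt')$ and $\max(\bt+n,\bt')-n$ lie in $\T$, start at $0$, and end at or below $rn$. Their weights add up to $w(\bt)+w(\bt')$, and each is at least $\theta_r$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
The integers $\theta_r$ are weakly decreasing by definition, convex by Lemma \ref{lem:convex}, and eventually zero by Lemma \ref{lem:unroll}. Hence the differences $\mu_r=\theta_{r-1}-\theta_r$ form a partition $\mu$, and $\theta_r=\sum_{h>r}\mu_h$. By Corollary \ref{cor:Q}, for every $\ell\ge1$,
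\[
Q_\ell(\nu^{(1)})=\min_{r\ge0}\Bigl(r\ell+\sum_{h>r}\mu_h\Bigr)=\sum_h\min(\ell,\mu_h)=Q_\ell(\mu).
\]
So $\nu^{(1)}$ and $\mu$ have the same column lengths, and $\nu^{(1)}_r=\theta_{r-1}-\theta_r$. By Lemma \ref{lem:unroll}, this is the asserted formula. \qed

\end{document}
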